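\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cW}{\mathcal W}
\newcommand{\OO}{\mathrm O}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tr}{tr}
\title{Cocompact orthogonal lattices with a free algebra\\ of automorphic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
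In 2017, Vinberg and Shvartsman showed that the algebra of automorphic forms of a non-cocompact lattice in $\OO^+(n,2)$ can be free only if $n\le 10$. This paper settles the corresponding question for cocompact lattices. For $n\ge3$, a cocompact lattice with a free algebra of automorphic forms exists if and only if $n=3$ or $n=4$. The examples have generators of weights $3,4,5,10$ and $3,8,10,15,20$. The result is a complex analogue of Lann\'er's theorem on compact hyperbolic Coxeter simplices.
\end{abstract}

\section{Introduction}

In 1962, Igusa \cite{Igu} proved that the Siegel modular forms of degree 2 and even weight form a polynomial ring. In orthogonal language, this is a lattice in $\OO^+(3,2)$ whose algebra of automorphic forms is free. Such lattices are now known in dimensions up to 10, and Vinberg--Shvartsman \cite{VS} proved that 10 is the limit for lattices with cusps. Their argument takes place at a cusp, so it leaves open the following question:

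\begin{quote}\itshape
For which $n\ge3$ does $\OO^+(n,2)$ contain a cocompact lattice whose algebra of automorphic forms is free?
\end{quote}

Let $V_\RR$ be a real quadratic space of signature $(n,2)$ and put $V=V_\RR\otimes\CC$. Let $\cA$ be one of the two components of
\[
\{z\in V:(z,z)=0,\ (z,\bar z)<0\},
\]
and let $\OO^+(n,2)<\OO(V_\RR)$ be its stabilizer. The quotient $\cD=\cA/\CC^*$ is the bounded symmetric domain of type IV and dimension $n$. An \emph{automorphic form of weight $k$} for a lattice $\Gamma<\OO^+(n,2)$ is a $\Gamma$-invariant holomorphic function on $\cA$ that is homogeneous of degree $-k$. Call $\Gamma$ \emph{free} if the graded algebra $M(\Gamma)$ of these forms is a polynomial ring. In that case $\cD/\Gamma$, compactified if necessary, is a weighted projective space.

\paragraph{Two examples.}
Consider the surfaces
\begin{equation}\label{family}
w^2=x^4+b_{10}x^2+b_{15}x+b_{20}+y^5-5ay^3+5a^2y,\qquad a=b_3x+b_8.
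\end{equation}
For $b\ne0$ they are birational to K3 surfaces, and the general one has real multiplication by $\QQ(\sqrt5)$. Their periods turn out to fill a compact quotient of the 4-dimensional domain. This gives a cocompact lattice $\Gamma_4<\OO^+(4,2)$ with
\[
M(\Gamma_4)=\CC[b_3,b_8,b_{10},b_{15},b_{20}].
\]
The singular members of \eqref{family} sweep out a totally geodesic hypersurface whose normalization is again an affine space. Its stabilizer induces a cocompact free lattice $\Gamma_3<\OO^+(3,2)$.

\begin{theorem}\label{main}
Let $n\ge3$. The group $\OO^+(n,2)$ contains a cocompact free lattice if and only if $n=3$ or $n=4$. More precisely:
\begin{enumerate}
\item[(a)] $\Gamma_3$ and $\Gamma_4$ are cocompact and free, with generators of weights $3,4,5,10$ and $3,8,10,15,20$ respectively.
\item[(b)] For $n\ge5$, no cocompact lattice is free.
\item[(c)] For $n=3,4$, the trace field of every cocompact free lattice is contained in $\QQ(\sqrt2,\sqrt5)$.
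\end{enumerate}
\end{theorem}

To my knowledge, no cocompact free lattice with $n\ge3$ was previously known.

\begin{remarks}
\leavevmode
\begin{enumerate}
\item Together with \cite{VS} and the examples in dimension 10 \cite{HU}, the theorem determines the largest dimension of a free lattice. It is 10 with cusps and 4 without.
\item Lann\'er \cite{Lan} proved that compact Coxeter simplices exist in real hyperbolic $n$-space only for $n\le4$. The same bound appears here for a similar reason. The finite Coxeter groups $H_3$, $H_4$ and $F_4$ lie in no irreducible finite Coxeter group of rank 5 as parabolic subgroups.
\end{enumerate}
\end{remarks}

\paragraph{Methods.}
The strategy is taken from the recent paper \cite{P2} on ball quotient structures on $\PP^2$. That paper starts from Hirzebruch proportionality and its relative version along mirrors. Smoothness of the quotient makes every local group a reflection group, so all local terms come from a known list. The invariants are then combined so that the local terms cancel and only a global condition is left.

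The same three steps are carried out here, with bundles in place of Chern numbers. The local groups are finite Coxeter groups. Relative proportionality says that an intersection of mirrors has negative normal bundle, while the coordinate vector fields of the quotient supply positivity. Comparing the two forces every irreducible local group to grow to rank $n$ (Proposition~\ref{growth}), and for $n\ge5$ this makes all local groups crystallographic. The cancellation then takes place between the standard representation of $\Gamma$ and a unitary Galois conjugate, whose local contributions are now identical. What is left is a flat structure on a bundle with non-zero second Chern class (Proposition~\ref{cancel}).

\paragraph{Historical context.}
The systematic search for free algebras on type IV domains was begun by Vinberg \cite{Vin10}. Wang \cite{Wan} classified a large class of non-cocompact examples by means of the Jacobian of the generators. For arithmetic ball quotients, see Wang--Williams \cite{WW} and Maeda--Ohara \cite{MO}. Nakano--Matsukawa \cite{NM} recently showed that $\PP^n$ is not the Baily--Borel compactification of an arithmetic ball quotient for $n\ge6$. They also study normal directions to fixed loci through polynomial invariants, and Proposition~\ref{growth}(a) is a type IV counterpart of one of their steps.

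The use of Dickson polynomials to produce real multiplication is due to Tautz--Top--Verberkmoes \cite{TTV} for curves. Van Geemen--Sch\"utt \cite{vGS} used dihedral covers in the same way for K3 surfaces. The family \eqref{family} is modelled on the known embedding of the orbit space of $H_4$ in the unfolding of the $E_8$ singularity.

\paragraph{Future directions.}
This paper does not list all cocompact free lattices in dimensions 3 and 4, although Theorem~\ref{main}(c) is a first step. It also does not treat ball quotients, where a lattice need not be known to have a unitary Galois conjugate.

\paragraph{Structure of paper.}
Section~\ref{sec:background} collects facts on automorphic bundles, local groups and Galois conjugates. Section~\ref{sec:constraints} derives two constraints on a cocompact free lattice. Section~\ref{sec:proof} constructs the examples and proves Theorem~\ref{main}.

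\section{Background}\label{sec:background}

\paragraph{Conventions.}
Throughout, $n\ge3$ and $\Gamma<\OO^+(n,2)$ is a cocompact lattice, unless stated otherwise. For a positive vector $e\in V_\RR$, the \emph{reflection} $s_e$ is the involution that negates $e$ and fixes $e^\perp$. If $s_e\in\Gamma$, then $e$ is a \emph{root}, and the hypersurface cut out by $e^\perp$ in $\cA$ or $\cD$ is its \emph{mirror}. The mirrors form a locally finite family.

\subsection{Automorphic bundles}

Fix a torsion-free subgroup $\Lambda<\Gamma$ of finite index and put $Y=\cD/\Lambda$. The line bundle $L$ with fibre $\CC z$ at $[z]$ is ample on $Y$. A representation $W$ of $\Gamma$ gives a flat bundle $\cW$ on $Y$. Sections of $\cW\otimes L^k$ are the $\Lambda$-equivariant maps $\cA\to W$ that are homogeneous of degree $-k$. If $W$ is unitary, Kodaira vanishing gives
\begin{equation}\label{kodaira}
H^0(Y,\cW\otimes L^{-k})=H^1(Y,\cW\otimes L^{-k})=0\qquad(k>0).
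\end{equation}

The tangent space $T_z\cA$ is $z^\perp$. Let $E$ be the bundle on $Y$ with fibre $z^\perp/\CC z$, so that $TY=E\otimes L^{-1}$. The flat bundle with fibre $V$ is filtered with quotients $L,E,L^{-1}$. This gives Hirzebruch proportionality in the form
\begin{equation}\label{prop}
c_1(E)=0,\qquad c_2(E)=c_1(L)^2\neq0\qquad\text{in }H^*(Y,\QQ).
\end{equation}

Since $L$ is ample, $\cA/\Gamma$ is the complement of the vertex in $\operatorname{Spec}M(\Gamma)$. Hence $\Gamma$ is free, with generators $x_0,\dots,x_n$ of weights $k_0,\dots,k_n$, exactly when
\[
\pi=(x_0,\dots,x_n):\cA\longrightarrow U:=\CC^{n+1}-\{0\}
\]
is the quotient map for $\Gamma$.

\begin{lemma}\label{sections}
Let $\Gamma<\OO^+(n,2)$ be any discrete group and let $V'_\RR\subset V_\RR$ have signature $(m,2)$ with $m\ge1$. Let $\cA'\subset\cA$ and $\cD'\subset\cD$ be the corresponding linear sections, and let $\Gamma'$ be the group induced on $V'_\RR$ by its stabilizer in $\Gamma$.
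\begin{enumerate}
\item[(a)] If $\Gamma$ is cocompact and the $\Gamma$-translates of $\cD'$ are locally finite, then $\Gamma'$ is cocompact.
\item[(b)] If $\Gamma'$ is cocompact, then $\cA'/\Gamma'\to\cA/\Gamma$ is the normalization of a closed irreducible analytic subset.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take a compact set $C$ with $\Gamma C=\cD$. Only finitely many translates $\gamma_j\cD'$ meet $C$. The compact set $\cD'\cap\bigcup_j\gamma_j^{-1}C$ meets every $\Gamma'$-orbit.

(b) The map is $\CC^*$-equivariant, it preserves the function $(z,\bar z)$, and $\cD'/\Gamma'$ is compact. So it is proper. Its fibres are discrete, so it is finite. If $\gamma V'\ne V'$, then $\cA'\cap\gamma^{-1}\cA'$ is a proper analytic subset of $\cA'$. The map is therefore injective outside a countable union of proper analytic subsets, and so it has degree 1 onto its image. Its source is normal.
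\end{proof}

\subsection{Local groups}

For $z\in\cA$, the real subspace $P_z\subset V_\RR$ orthogonal to $z$ is positive definite of dimension $n$. The stabilizer $\Gamma_z$ is a finite subgroup of $\OO(P_z)$. Projection along $\CC\bar z$ onto $\CC z\oplus(P_z\otimes\CC)$ is a $\Gamma_z$-equivariant chart for $\cA$ at $z$.

\begin{lemma}\label{local}
If $\Gamma$ is free, then every $\Gamma_z$ is a finite Coxeter group, generated by the reflections whose mirrors contain $z$. Moreover $\Gamma$ is generated by reflections.
\end{lemma}

\begin{proof}
The quotient $U$ is smooth, so $\Gamma_z$ is generated by complex reflections of $P_z\otimes\CC$, by the theorem of Chevalley and Shephard--Todd \cite{Che,ST}. These are real, so they have the form $s_e$. Let $\Gamma_0$ be the normal subgroup generated by all reflections. It contains every $\Gamma_z$, so $\cA/\Gamma_0\to U$ is a connected unbranched covering with group $\Gamma/\Gamma_0$. Since $U$ is simply connected, $\Gamma_0=\Gamma$.
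\end{proof}

In particular, local coordinates on $U$ at $\pi(z)$ are given by basic invariants of the irreducible factors of $\Gamma_z$, together with linear coordinates on the fixed subspace.

A \emph{flat} is a non-zero positive definite subspace $N\subset V_\RR$ spanned by roots, such that the roots in $N$ form an irreducible system. Its \emph{rank} is $\dim N$, and its \emph{type} is the Coxeter type of this system. Write $\cA_N$ and $\cD_N$ for the sections cut out by $N^\perp$. If $N\subset N'$ are flats, then the type of $N$ is that of a connected subdiagram of the diagram of $N'$ \cite[Chapter~1]{Hum}.

An \emph{extension} of $N$ is a flat $N'\supset N$ of rank one greater. The set $\cD_{N'}$ is then a divisor in $\cD_N$. Suppose that $z\in\cA_N$, and that $e$ is a root orthogonal to $z$ lying in neither $N$ nor $N^\perp$. Then $N+\RR e$ is an extension. Thus, if $z$ lies on the open set
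\[
\cA_N^\circ=\cA_N-\bigcup_{N'}\cA_{N'},
\]
where $N'$ runs over the extensions, the reflection group of $N$ is a direct factor of $\Gamma_z$.

\subsection{Galois conjugates}

The \emph{trace field} of $\Gamma$ is $F=\QQ(\tr\gamma:\gamma\in\Gamma)$. Fix an orthonormal basis of the complex space $V$, and let $\sigma\in\Aut\CC$ act on vectors and matrices entry by entry.

We use Margulis superrigidity \cite[Chapter~VII]{Mar} in the following form. Let $\Gamma_1$ be a lattice in $\mathrm{SO}^0(n,2)$, let $k$ be $\CC$ or $\QQ_p$, and let $H$ be a connected adjoint simple $k$-group. A homomorphism $\Gamma_1\to H(k)$ with Zariski dense image either has bounded image, or else $k=\CC$ and it extends continuously to $\mathrm{SO}^0(n,2)$.

The next lemma is a standard consequence, in the spirit of \cite{Vin67}.

\begin{lemma}\label{galois}
Suppose that $\Gamma$ is generated by reflections. Then $F\ne\QQ$. If $\sigma\in\Aut\CC$ is not the identity on $F$, then the representation $\gamma\mapsto\gamma^\sigma$ is unitary.
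\end{lemma}

\begin{proof}
Put $\Gamma_1=\Gamma\cap\mathrm{SO}^0(n,2)$. It is Zariski dense in $\mathrm{SO}(V)$ by Borel density. Take a root $e$ with $(e,e)=2$. Then
\[
(e,\gamma e)=\tr\gamma-\tr(s_e\gamma)\in F.
\]
The orbit $\Gamma e$ spans $V$, so its $F$-span is a $\Gamma$-invariant quadratic $F$-form $V_F$ of $V$.

Suppose that $F=\QQ$. By superrigidity, $\Gamma$ is bounded in $\OO(V_F\otimes\QQ_p)$ for all $p$. As $\Gamma$ is finitely generated, it preserves a $\ZZ$-lattice in $V_F$. The orthogonal group of this $\ZZ$-lattice is then cocompact, so $V_F$ is anisotropic. But an indefinite rational form in $n+2\ge5$ variables is isotropic by Meyer's theorem. Hence $F\ne\QQ$.

Now suppose that $\Gamma^\sigma$ is unbounded. By superrigidity there is an automorphism $\alpha$ of $\mathfrak{so}(V)$ with $\Ad\gamma^\sigma=\alpha(\Ad\gamma)\alpha^{-1}$ for all $\gamma\in\Gamma_1$. This identity extends to all of $\Gamma$, because $\Gamma_1$ is normal and has trivial centralizer in $\Aut\mathfrak{so}(V)$.

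We have $\alpha=\Ad g$ for some $g\in\OO(V)$. This is automatic unless $\dim V=8$. In that case the outer class of $\alpha$ in $S_3$ commutes with the transposition defined by a reflection, which gives the same conclusion.

Therefore $\gamma^\sigma=\pm g\gamma g^{-1}$ for all $\gamma$. The sign is $+$ when $\gamma$ is a reflection, since both $\gamma$ and $\gamma^\sigma$ then have trace $n$. So the sign is always $+$, and $\sigma$ fixes $F$. Consequently, if $\sigma$ moves $F$, then $\Gamma^\sigma$ is bounded and preserves a positive definite Hermitian form.
\end{proof}

\section{Constraints on cocompact free lattices}\label{sec:constraints}

In this section $\Gamma$ is cocompact and free, with generators $x_i$ of weights $k_i>0$.

\subsection{The coordinate vector fields}

Let $\xi_i$ be the pullback of $\partial/\partial x_i$ to $\cA$. It is a meromorphic vector field, holomorphic away from the mirrors. Since $T_z\cA=z^\perp$, it may be regarded as a meromorphic map $\cA\to V$. This map is $\Gamma$-equivariant and homogeneous of degree $k_i+1$. By construction,
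\begin{equation}\label{identity}
\sum_i dx_i\otimes\xi_i=\mathrm{id}\qquad\text{on }T\cA.
\end{equation}

\begin{lemma}\label{poles}
Let $e$ be a root and let $z$ be a general point of its mirror.
\begin{enumerate}
\item[(a)] If $\mu:V\to W$ is linear and $\mu(e)=0$, then $\mu\circ\xi_i$ is holomorphic at $z$.
\item[(b)] $dx_i(e)=0$ at $z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose coordinates $(t,u_1,\dots,u_n)$ at $z$ such that $s_e$ negates $t$ and fixes each $u_j$. Then $(t^2,u_1,\dots,u_n)$ are coordinates on $U$. Hence $\xi_i$ is a combination of $t^{-1}\partial_t$ and the $\partial_{u_j}$ with holomorphic coefficients. Along $t=0$ the vector $\partial_t$ is negated by $s_e$, so it is a multiple of $e$. This proves (a). Part (b) holds because $x_i$ is $s_e$-invariant.
\end{proof}

\subsection{Relative proportionality along flats}

Let $N$ be a flat of rank less than $n$. Let $\Lambda_N$ be the subgroup of $\Lambda$ that fixes $N$ pointwise. It has finite index in the stabilizer of $N$ in $\Gamma$, because $N$ is spanned by finitely many root lines. By Lemma~\ref{sections}(a), the manifold $Y_N=\cD_N/\Lambda_N$ is compact, and it is projective because $L$ is positive. Its normal bundle in $Y$ is $N\otimes L^{-1}$. This is relative proportionality, and it is the source of the negative weights in the next proof.

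\begin{proposition}\label{growth}
Let $N$ be a flat.
\begin{enumerate}
\item[(a)] If $N$ has rank less than $n$, then $N$ has an extension.
\item[(b)] If $N$ has rank at most $n-2$, then the union of the images in $Y_N$ of the divisors $\cD_{N'}$, taken over all extensions $N'$, is connected.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $z_N$ be the orthogonal projection of $z$ to $N\otimes\CC$, and put $Q(z)=(z_N,z_N)$. This is the quadratic basic invariant of the reflection group of $N$. At a point of $\cA_N^\circ$ that group is a direct factor of $\Gamma_z$, so $Q$ descends locally to a coordinate function on $U$. It follows that the meromorphic functions
\[
g_i=\xi_i(Q)\big|_{\cA_N}
\]
are holomorphic on $\cA_N^\circ$ and have no common zero there. They are $\Lambda_N$-invariant and homogeneous of degree $k_i+2$. So $g_i$ is a meromorphic section of $L^{-k_i-2}$ on $Y_N$.

If $N$ had no extension, the $g_i$ would be holomorphic sections of negative line bundles on a projective manifold of positive dimension. They would all vanish, which is impossible. This proves (a).

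\smallskip
\emph{Claim: for every extension $N'$, some $g_i$ has a pole along $\cD_{N'}$.}

At a general point $z$ of $\cA_{N'}$, the group $\Gamma_z$ is the reflection group of $N'$. Let $J_1,\dots,J_r$ be its basic invariants, with $J_1=(z_{N'},z_{N'})$. By irreducibility, the degrees $d_j$ satisfy $d_j>2$ for $j\ge2$. The $J_j$ are part of a coordinate system on $U$ at $\pi(z)$.

Let $\nu$ be a unit vector in $N'\cap N^\perp$ and put $t=(\,\cdot\,,\nu)$. On $\cA_N$, the projection to $N'\otimes\CC$ is $t\nu$, and $t=0$ is an equation for $\cA_{N'}$. The derivative $\partial Q/\partial J_j$ is a rational function on $N'\otimes\CC$, homogeneous of degree $2-d_j$. Its restriction to $\cA_N$ is therefore $c_jt^{2-d_j}$ for a constant $c_j$.

This restriction is also a combination of the $g_i$ with holomorphic coefficients. If no $g_i$ has a pole, then $c_j=0$ for $j\ge2$. In that case $dQ=c_1\,dJ_1$, as covectors on $U$, at nearby points of $\pi(\cA_N^\circ)$. Pull this back to $\cA_N$, where $Q=0$ and $J_1=t^2$. The result is $c_1=0$. So $dQ=0$, although $Q$ is a coordinate function. This proves the claim.

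\smallskip
Let $M$ be the smallest effective divisor on $Y_N$ such that every $g_i$ is a holomorphic section of $\mathcal O(M)\otimes L^{-k_i-2}$. By the claim, the support of $M$ is the union in (b). The common zero set $B$ of these sections has codimension at least 2.

Assume that $\dim Y_N\ge2$. Let $S\subset Y_N$ be a general smooth complete intersection surface, so that $S\cap B$ is finite. On any irreducible curve $C\subset S$, some $g_i$ is not identically zero. Hence
\[
M\cdot C\ge(k_i+2)\,L\cdot C\ge L\cdot C.
\]
Thus $M-L$ is nef on $S$, so $M|_S$ is ample and has connected support. Every component of $M$ meets $S$, so $M$ is connected.
\end{proof}

\subsection{Cancellation of the local contributions}

A \emph{normalized root set} is a $\Gamma$-invariant set $\Phi$ of roots containing exactly one pair $\pm e$ for each reflection in $\Gamma$. For $p\in\cD$, let $\Phi_p$ be the set of roots in $\Phi$ whose mirrors contain $p$.

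\begin{proposition}\label{cancel}
Let $\Phi$ be a normalized root set, let $W$ be a finite-dimensional unitary representation of $\Gamma$, and let $e\mapsto e'$ be a $\Gamma$-equivariant map $\Phi\to W$. Suppose that for each $p\in\cD$ there is a linear map $\lambda_p:V\to W$ with
\[
\lambda_p(e)=e'\qquad\text{for all }e\in\Phi_p.
\]
Then $e'=0$ for all $e\in\Phi$.
\end{proposition}

\begin{proof}
For each $p$, choose a neighbourhood $O_p\subset\cD$ that meets only the mirrors through $p$. Over $O_p$, the map $\lambda_p\circ\xi_i$ is a meromorphic section of $W\otimes L^{-k_i-1}$.

If the mirror of $e\in\Phi$ meets $O_p\cap O_q$, then $e\in\Phi_p\cap\Phi_q$, and so $(\lambda_p-\lambda_q)(e)=0$. By Lemma~\ref{poles}(a) and Hartogs' theorem, $\lambda_p\circ\xi_i-\lambda_q\circ\xi_i$ is holomorphic on $O_p\cap O_q$. The principal parts of these local sections therefore agree on overlaps.

The same argument shows that the principal parts do not depend on the choice of the $\lambda_p$. Since $\gamma\lambda_p\gamma^{-1}$ is an admissible choice at $\gamma p$, they are $\Gamma$-invariant and descend to $Y$. By the vanishing of $H^1$ in \eqref{kodaira}, they are the principal parts of a global meromorphic section $\eta_i$ of $\cW\otimes L^{-k_i-1}$.

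Define a $W$-valued 1-form on $\cA$ by
\[
\theta=\sum_i dx_i\otimes\eta_i,\qquad\theta_z:z^\perp\to W.
\]
It is $\Lambda$-equivariant, and $\theta_{cz}=\theta_z$ for $c\in\CC^*$. Over $O_p$ write $\eta_i=\lambda_p\circ\xi_i+h_i$, with $h_i$ holomorphic. By \eqref{identity},
\[
\theta=\lambda_p|_{z^\perp}+\sum_i dx_i\otimes h_i.
\]
So the poles have cancelled and $\theta$ is holomorphic. By Lemma~\ref{poles}(b), we have $\theta_z(e)=e'$ along the mirror of $e$. It remains to show that $\theta=0$.

The map $z\mapsto\theta_z(z)$ is a section of $\cW\otimes L^{-1}$, so it vanishes by \eqref{kodaira}. Hence $\theta$ is a holomorphic bundle map $E\to\cW$ on $Y$. With its invariant metric, $E$ has holonomy $\mathrm{SO}(n)$ on $\cD$, acting irreducibly on $\CC^n$. Its mean curvature is an invariant traceless endomorphism, so it is zero. The bundle $\cW$ is flat and unitary.

By Bochner's theorem \cite[Theorem~III.1.9]{Kob}, a holomorphic section of a Hermitian bundle with zero mean curvature on a compact K\"ahler manifold is parallel. So $\theta$ is parallel. If $\theta\ne0$, irreducibility makes it injective. Then $E$ is isomorphic to a parallel subbundle of $\cW$ and is flat, which contradicts \eqref{prop}.
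\end{proof}

The consequence is that the trace field is controlled by the local groups.

\begin{corollary}\label{field}
Let $\Phi$ be a normalized root set. Suppose that a number field $K\subset\RR$ contains $(e,f)$ for all $p\in\cD$ and all $e,f\in\Phi_p$. Then $F\subset K$.
\end{corollary}

\begin{proof}
Otherwise some $\sigma\in\Aut\CC$ fixes $K$ and moves an element of $F$. Let $W$ be $V$ with $\gamma$ acting as $\gamma^\sigma$. This representation is unitary by Lemmas~\ref{local} and~\ref{galois}. The map $e\mapsto e^\sigma$ is equivariant and nowhere zero, and $\Phi$ is not empty.

Given $p$, choose a basis $e_1,\dots,e_r\in\Phi_p$ of the span of $\Phi_p$. Its Gram matrix is positive definite with entries in $K$. So each $e\in\Phi_p$ equals $\sum c_je_j$ with $c_j\in K$, and then $e^\sigma=\sum c_je_j^\sigma$. Any linear map $\lambda_p$ with $\lambda_p(e_j)=e_j^\sigma$ for all $j$ therefore satisfies the hypothesis of Proposition~\ref{cancel}. This is a contradiction.
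\end{proof}

\section{Cocompact free lattices in $\OO^+(n,2)$}\label{sec:proof}

\emph{Proof outline.}
Propositions~\ref{four} and~\ref{three} construct $\Gamma_4$ and $\Gamma_3$. Proposition~\ref{lengths} shows that, for $n\ge5$, the roots of a cocompact free lattice can be normalized to have integral inner products wherever mirrors meet. Corollary~\ref{field} then forces the trace field to be $\QQ$, which Lemma~\ref{galois} forbids.

\subsection{The examples}

The family \eqref{family} lies in the unfolding of the singularity $w^2=x^4+y^5$, which is Arnold's $W_{12}$. Give $x,y,w$ the weights $5,4,10$. Let $B\cong\CC^{11}$ be the space of polynomials
\[
f=x^4+y^5+\sum c_{ij}x^iy^j\qquad(i\le2,\ j\le3,\ 5i+4j<20),
\]
where $c_{ij}$ has weight $20-5i-4j$. Let $B_0\subset B$ be the open set on which the surface $S_f=\{w^2=f\}$ has at worst rational double points. We use the following known consequence of the Torelli theorem for K3 surfaces.

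\begin{theorem}[Pinkham \cite{Pin}, Brieskorn \cite{Bri}, Looijenga \cite{Loo84,Loo03}]\label{torelli}
For $f\in B_0$, the minimal resolution $X_f$ of the closure of $S_f$ in $\PP(1,4,5,10)$ is a K3 surface with holomorphic 2-form $\omega_f=dx\wedge dy/w$. The orthogonal complement in $H^2(X_f,\ZZ)$ of the curves at infinity, with the sign of the form reversed, is a fixed lattice $T$ of signature $(10,2)$. For a subgroup $\Gamma_T$ of finite index in $\OO^+(T)$, the period map
\[
\mathcal P:B_0\to\cA_T/\Gamma_T,\qquad f\mapsto[\omega_f],
\]
is an open embedding.
\end{theorem}

The form $\omega_f$ has weight $5+4-10=-1$. So $\mathcal P(c\cdot f)=c^{-1}\mathcal P(f)$ for the weighted action of $c\in\CC^*$ on $B$.

\begin{proposition}\label{four}
There is a cocompact lattice $\Gamma_4<\OO^+(4,2)$ such that $M(\Gamma_4)$ is freely generated by $b_3,b_8,b_{10},b_{15},b_{20}$, where $b_k$ has weight $k$.
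\end{proposition}

\begin{proof}
Write the right side of \eqref{family} as $f=p(x)+\psi(y,a(x))$, where
\[
p=x^4+b_{10}x^2+b_{15}x+b_{20},\qquad\psi(y,a)=y^5-5ay^3+5a^2y.
\]
The polynomial $\psi$ is the Dickson polynomial characterized by
\begin{equation}\label{dickson}
\psi(u+a/u,\,a)=u^5+a^5/u^5.
\end{equation}
The map $b\mapsto f$ is a weighted homogeneous closed embedding $\CC^5\to B$. Put $U=\CC^5-\{0\}$.

\smallskip
\emph{Step 1: $U\subset B_0$.}
All singularities of the curve $f=0$ are isolated, since $f$ is a lower-weight deformation of $x^4+y^5$. An isolated plane curve singularity is of type $A$ if it has multiplicity 2. It is of type $D$ if it has multiplicity 3 and its tangent cone is not a triple line. Let $(x_0,y_0)$ be a singular point.

If $a(x_0)\ne0$, then $f_y=5(y^4-3ay^2+a^2)$ has simple roots on the line $x=x_0$. The multiplicity is then 2.

If $a(x_0)=0$, then $y_0=0$. With $X=x-x_0$,
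\[
f=p+5b_3^2X^2y-5b_3Xy^3+y^5,
\]
and $p$ vanishes at $x_0$ to some order $j\ge2$. There are four cases.
\begin{itemize}
\item If $j=2$, the multiplicity is 2.
\item If $j\ge3$ and $b_3\ne0$, the tangent cone is $X^2(cX+5b_3^2y)$ for some $c$, so the type is $D$.
\item If $j=3$ and $b_3=0$, the type is $E_8$.
\item If $j=4$ and $b_3=0$, then $a=0$ identically. Since $p$ has no cubic term, $p=x^4$. So $b=0$, which is excluded.
\end{itemize}
Hence $S_f$ has only rational double points.

\smallskip
\emph{Step 2: real multiplication.}
Take $b\in U$ general. By \eqref{dickson}, the substitution $y=u+a/u$ defines a double cover of $S_f$ with equation
\[
w^2=p+u^5+a^5/u^5.
\]
It carries the automorphisms $\iota:u\mapsto a/u$ and $\rho:u\mapsto\zeta u$, where $\zeta=e^{2\pi i/5}$. They satisfy $\iota\rho\iota=\rho^{-1}$. Choose a smooth projective model $\widetilde X$ on which they act and for which the double cover is a morphism $q:\widetilde X\to X_f$. Since $q\iota=q$, the endomorphism
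\[
\varphi=q_*\rho^*q^*=\tfrac12\,q_*\bigl(\rho^*+(\rho^{-1})^*\bigr)q^*
\]
of $H^2(X_f,\QQ)$ is self-adjoint. Moreover
\[
q^*\omega_f=\Bigl(u-\frac au\Bigr)\frac{dx\wedge du}{uw}.
\]
Therefore $\varphi(\omega_f)=\tau\omega_f$, where $\tau=\zeta+\zeta^{-1}$ satisfies $\tau^2+\tau=1$.

Let $T'\subset T\otimes\QQ$ be the transcendental subspace of $X_f$. It is non-degenerate, and it is the smallest rational subspace whose complexification contains $\omega_f$. By minimality, $\varphi$ preserves $T'$ and satisfies $\varphi^2+\varphi=1$ on it. The $\tau$-eigenspace $V\subset T'\otimes\CC$ is defined over $\RR$, is non-degenerate, contains $\omega_f$, and has dimension $\frac12\dim T'\le6$.

\smallskip
\emph{Step 3: the lattice.}
Over a small ball of general points of $U$, lift $\mathcal P$ to an injective holomorphic map to $\cA_T$. There are only countably many pairs $(T',\varphi|_{T'})$. By Baire's theorem, the image of the ball lies in the eigenspace $V$ of a single pair.

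This image has dimension 5 and lies in the isotropic cone of $V$. So $\dim V=6$ and $T'=T\otimes\QQ$. The space $V_\RR$ contains the negative plane spanned by the real and imaginary parts of a period, so it has signature $(4,2)$. The other eigenspace $V_\RR^\perp$ is then positive definite.

Thus $T\otimes\QQ$ is a 6-dimensional quadratic space over $\QQ(\varphi)\cong\QQ(\sqrt5)$, of signature $(4,2)$ at one real place and definite at the other. An element of $\Gamma_T$ preserves $V$ exactly when it commutes with $\varphi$. These elements form an arithmetic subgroup of the orthogonal group of this anisotropic space. They therefore induce a cocompact lattice $\Gamma_4$ on $V_\RR$.

\smallskip
\emph{Step 4: the quotient.}
Put $\cA=\cA_T\cap V$. By Lemma~\ref{sections}(b), $\cA/\Gamma_4$ is the normalization of a closed irreducible analytic set $Z\subset\cA_T/\Gamma_T$ of dimension 5. The map $\mathcal P$ sends an open subset of $U$ into $Z$, so $\mathcal P(U)\subset Z$.

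The restriction $\mathcal P|_U$ is injective. It is also proper, since it is equivariant and $U/\CC^*$ is compact. Hence $\mathcal P(U)=Z$, and $U$ is also the normalization of $Z$. This gives an equivariant isomorphism $U\cong\cA/\Gamma_4$, under which $b_k$ is an automorphic form of weight $k$.
\end{proof}

\begin{proposition}\label{three}
There is a cocompact lattice $\Gamma_3<\OO^+(3,2)$ such that $M(\Gamma_3)$ is freely generated by forms of weights $3,4,5,10$.
\end{proposition}

\begin{proof}
Let $\CC^4$ have coordinates $(b_3,s,r,b_{10})$ of weights $(3,4,5,10)$. Define a weighted homogeneous map $\beta:\CC^4\to\CC^5$ by keeping $b_3,b_{10}$ and solving the equations
\begin{equation}\label{nodal}
a(r)=s^2,\qquad p'(r)+5b_3s^3=0,\qquad p(r)+2s^5=0
\end{equation}
successively for $b_8,b_{15},b_{20}$. Since $\beta^{-1}(0)=\{0\}$, the map is finite. Its image is an irreducible hypersurface $\Delta$.

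Differentiating the last equation of \eqref{nodal} and using the other two gives
\[
db_{20}+r\,db_{15}+r^2\,db_{10}+5s^3(db_8+r\,db_3)=0
\]
on $\CC^4$. At a general point of $\Delta$, the tangent hyperplane therefore determines $r$ and $s^3$. Together with $s^2=a(r)$, this determines $s$. So $\beta$ is generically injective, and it is the normalization of $\Delta$.

By \eqref{dickson}, the function $y\mapsto\psi(y,s^2)$ has a critical point at $y=\tau s$. The critical value is $2s^5$, and $\psi_a=5s^3$ there. So \eqref{nodal} says that $S_f$ is singular at $(x,y,w)=(r,\tau s,0)$. An exceptional curve over this point gives a vector $\delta\in T$ with $(\delta,\delta)=2$ and $\delta\perp\omega_f$.

For any $\delta\in T$ of norm 2, let $e$ be its projection to $V_\RR$. It is non-zero, because $V_\RR^\perp$ contains no non-zero rational vector. If $e^\perp$ meets $\cA$, then $e$ is positive and $e^\perp$ has signature $(3,2)$. These hyperplanes form a $\Gamma_4$-invariant family which is locally finite, since the hyperplanes $\delta^\perp$ are locally finite in $\cA_T$.

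By Lemma~\ref{sections}, each of them has a cocompact stabilizer and maps onto a closed irreducible hypersurface of $U$. We have just seen that these countably many hypersurfaces cover $\Delta-\{0\}$. So $\Delta-\{0\}$ is one of them.

Let $\Gamma_3$ be the lattice induced on the corresponding hyperplane $e^\perp$. Then $(\cA\cap e^\perp)/\Gamma_3$ and $\CC^4-\{0\}$ are both the normalization of $\Delta-\{0\}$. They are therefore equivariantly isomorphic.
\end{proof}

\begin{remark}
Here is a numerical check. The Jacobian of the generators of $M(\Gamma_4)$ has weight $3+8+10+15+20+4=60$ and vanishes simply on the mirrors. So the branch divisor in $\CC^5$ must have weight 120. The equation of $\Delta$ has weight
\[
\frac{3\cdot8\cdot10\cdot15\cdot20}{3\cdot4\cdot5\cdot10}=120,
\]
as expected.
\end{remark}

\subsection{Dimensions five and higher}

\begin{proposition}\label{lengths}
Let $\Gamma$ be cocompact and free, with $n\ge5$. There is a normalized root set $\Phi$ such that $(e,f)\in\ZZ$ for all $p\in\cD$ and all $e,f\in\Phi_p$.
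\end{proposition}

\begin{proof}
By Proposition~\ref{growth}(a), every flat lies in a flat of rank $n$. An irreducible finite Coxeter group of rank at least 5 has type $A$, $B$, $D$ or $E$ \cite[Chapter~2]{Hum}. It follows that every flat of rank 2 has type $A_2$ or $B_2$, and that every flat containing a $B_2$ flat has type $B_k$ for some $k$.

For $k\ge3$, a group of type $B_k$ has two conjugacy classes of reflections, of sizes $k$ and $k(k-1)$. Call the members of the smaller class \emph{sign changes}. The following facts are immediate from the description of $B_k$ by signed permutations.
\begin{enumerate}
\item[(i)] A $B_2$ subflat contains two orthogonal sign changes and two other reflections.
\item[(ii)] The sign changes of a $B_j$ subflat, for $j\ge3$, are the sign changes of $B_k$ that lie in it.
\item[(iii)] Every rank 2 subflat containing the root of a sign change has type $B_2$.
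\end{enumerate}

\emph{Step 1: orienting the $B_2$ flats.}
Let $N$ be a flat of type $B_2$. Its four reflections form two orthogonal pairs. Each extension of $N$ has type $B_3$, and by (i) it selects one pair as its sign changes.

Suppose that the divisors of two distinct extensions meet at a point $p\in\cD_N$. Both extensions lie in the flat spanned by the irreducible component of the roots at $p$ that contains the roots of $N$. By (ii), they select the same pair.

The group $\Lambda_N$ fixes $N$ pointwise, so the selected pair depends only on the image of the divisor in $Y_N$. By Proposition~\ref{growth}, extensions exist and all of them select the same pair. Call these two reflections \emph{short in $N$}. By (ii), they are sign changes in every larger flat containing $N$.

\smallskip
\emph{Step 2: labelling the mirrors.}
Let $e$ be a root. Call an extension of the flat $\RR e$ \emph{marked} if it has type $B_2$ and $s_e$ is short in it.

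Suppose that the divisor of a marked extension meets the divisor of another extension. As before, both lie in a flat of type $B_k$ with $k\ge3$. By Step 1, $s_e$ is a sign change in that flat. By (iii) and Step 1, the second extension is also marked.

Proposition~\ref{growth}(b) now shows that either all extensions of $\RR e$ are marked or none is. Call $e$ \emph{short} in the first case and \emph{long} in the second. This labelling is $\Gamma$-invariant.

\smallskip
\emph{Step 3: normalizing.}
Scale short roots to have $(e,e)=1$ and long roots to have $(e,e)=2$. This defines $\Phi$. Let $e,f\in\Phi_p$ be neither orthogonal nor proportional, so that they span a flat of rank 2.

If this flat has type $A_2$, it is an unmarked extension of both $\RR e$ and $\RR f$. Both roots are long, and $(e,f)=\pm1$.

If it has type $B_2$, then $s_e$ and $s_f$ belong to different orthogonal pairs. Exactly one of the two roots is short, and $(e,f)=\pm\sqrt2\cos(\pi/4)=\pm1$.
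\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Part (a) is Propositions~\ref{four} and~\ref{three}.

For (b), suppose that $\Gamma$ is cocompact and free with $n\ge5$. Proposition~\ref{lengths} and Corollary~\ref{field} give $F=\QQ$. This contradicts Lemmas~\ref{local} and~\ref{galois}.

For (c), scale every root to have $(e,e)=2$. By Proposition~\ref{growth}(a), each flat of rank 2 lies in a flat of type $A_3$, $B_3$ or $H_3$. So it is dihedral of order $2m$ with $m\in\{3,4,5\}$. The inner products of roots whose mirrors meet therefore have the form $2\cos(j\pi/m)$ with $m\le5$. These lie in $\QQ(\sqrt2,\sqrt5)$, and Corollary~\ref{field} applies.
\end{proof}

\begin{thebibliography}{Loo84}\small

\bibitem[Bri]{Bri} E.~Brieskorn, \emph{The unfolding of exceptional singularities}, Nova Acta Leopoldina 52 (1981), 65--93.

\bibitem[Che]{Che} C.~Chevalley, \emph{Invariants of finite groups generated by reflections}, Amer. J. Math. 77 (1955), 778--782.

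\bibitem[vGS]{vGS} B.~van Geemen and M.~Sch\"utt, \emph{On families of K3 surfaces with real multiplication}, Forum Math. Sigma 13 (2025).

\bibitem[HU]{HU} K.~Hashimoto and K.~Ueda, \emph{The ring of modular forms for the even unimodular lattice of signature $(2,10)$}, Proc. Amer. Math. Soc. 150 (2022).

\bibitem[Hum]{Hum} J.~E.~Humphreys, \emph{Reflection Groups and Coxeter Groups}, Cambridge University Press, 1990.

\bibitem[Igu]{Igu} J.~Igusa, \emph{On Siegel modular forms of genus two}, Amer. J. Math. 84 (1962), 175--200.

\bibitem[Kob]{Kob} S.~Kobayashi, \emph{Differential Geometry of Complex Vector Bundles}, Princeton University Press, 1987.

\bibitem[Lan]{Lan} F.~Lann\'er, \emph{On complexes with transitive groups of automorphisms}, Comm. S\'em. Math. Univ. Lund 11 (1950).

\bibitem[Loo84]{Loo84} E.~Looijenga, \emph{The smoothing components of a triangle singularity. II}, Math. Ann. 269 (1984), 357--387.

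\bibitem[Loo03]{Loo03} E.~Looijenga, \emph{Compactifications defined by arrangements, II: Locally symmetric varieties of type IV}, Duke Math. J. 119 (2003), 527--588.

\bibitem[MO]{MO} Y.~Maeda and K.~Ohara, \emph{Finiteness of free algebras of modular forms on unitary groups}, arXiv:2505.13698.

\bibitem[Mar]{Mar} G.~A.~Margulis, \emph{Discrete Subgroups of Semisimple Lie Groups}, Springer, 1991.

\bibitem[NM]{NM} R.~Nakano and H.~Matsukawa, \emph{Weighted configurations and the nonexistence of arithmetic ball quotient compactifications}, arXiv:2610.23228.

\bibitem[P2]{P2} \emph{The complex projective plane as a ball quotient}, arXiv:2607.18710.

\bibitem[Pin]{Pin} H.~Pinkham, \emph{Groupe de monodromie des singularit\'es unimodulaires exceptionnelles}, C. R. Acad. Sci. Paris 284 (1977), 1515--1518.

\bibitem[ST]{ST} G.~C.~Shephard and J.~A.~Todd, \emph{Finite unitary reflection groups}, Canad. J. Math. 6 (1954), 274--304.

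\bibitem[TTV]{TTV} W.~Tautz, J.~Top and A.~Verberkmoes, \emph{Explicit hyperelliptic curves with real multiplication and permutation polynomials}, Canad. J. Math. 43 (1991), 1055--1064.

\bibitem[Vin67]{Vin67} E.~B.~Vinberg, \emph{Discrete groups generated by reflections in Loba\v cevski\u\i\ spaces}, Math. USSR-Sb. 1 (1967), 429--444.

\bibitem[Vin10]{Vin10} E.~B.~Vinberg, \emph{Some free algebras of automorphic forms on symmetric domains of type IV}, Transform. Groups 15 (2010), 701--741.

\bibitem[VS]{VS} E.~B.~Vinberg and O.~V.~Shvartsman, \emph{A criterion of smoothness at infinity for an arithmetic quotient of the future tube}, Funct. Anal. Appl. 51 (2017), 32--47.

\bibitem[Wan]{Wan} H.~Wang, \emph{The classification of free algebras of orthogonal modular forms}, Compos. Math. 157 (2021), 2026--2045.

\bibitem[WW]{WW} H.~Wang and B.~Williams, \emph{Free algebras of modular forms on ball quotients}, arXiv:2105.14892.

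\end{thebibliography}

\end{document}
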